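\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cL{{\mathcal L}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cK{{\mathcal K}}
\newcommand\cN{{\mathcal N}}
\newcommand\jx{\langle x\rangle}
\newcommand\jxi{\langle \xi\rangle}
\newcommand\re{\mathrm{Re}\,}
\newcommand\im{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1]{\par\noindent{\sl Proof of #1}\par\nobreak}{\hfill$\square$\par\bigskip}
\numberwithin{equation}{section}

\title{A single multiplier for variable coefficient\\ ultrahyperbolic Schr\"odinger flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

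\begin{document}
\maketitle
\tableofcontents

\section{INTRODUCTION}\label{sec1}

This paper is concerned with the initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{
\begin{array}{l}
\p_t u=i\cL u+\vec b_1(x)\cdot\nabla u+\vec b_2(x)\cdot\nabla\bar u+c_1(x)u+c_2(x)\bar u
+P(u,\bar u,\nabla u,\nabla\bar u),\\
u(x,0)=u_0(x),\qquad x\in\R^n.
\end{array}
\right.
\end{equation}
Here $\cL=-\sum_{j,k}\p_{x_j}a_{jk}(x)\p_{x_k}$, the matrix $A=(a_{jk})$ is invertible but possibly
indefinite, and the polynomial $P$ vanishes to second order at the origin. Indefinite matrices occur
in models of water waves and in integrable systems, see \cite{DS}, \cite{Is}.

C. E. Kenig, G. Ponce, C. Rolvung and L. Vega proved in \cite[Theorem 6.2.2]{KPRV} that (\ref{ivp}) is
locally well posed for large smooth decaying data, if the coefficients are asymptotically flat and no
bicharacteristic is trapped. Our purpose is to give a short proof of their theorem. Let
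$$
h(x,\xi)=A(x)\xi\cdot\xi,\qquad H_h=\nabla_\xi h\cdot\nabla_x-\nabla_xh\cdot\nabla_\xi,\qquad
\lambda(x)=\jx^{-N}=(1+|x|^2)^{-N/2}.
$$
We assume throughout that all the coefficients belong to $C_b^\infty(\R^n)$ and that, for some $N>1$,
\begin{itemize}
\item[(H1)] $A$ is real and symmetric, $\nu^{-1}|\xi|\le|A(x)\xi|\le\nu|\xi|$, and $|\nabla A|\le C\lambda$;
\item[(H2)] $x$ is unbounded on every maximal integral curve of $H_h$ with $\xi\ne0$;
\item[(H3)] $|\im\vec b_1|\le C\lambda$, and either $|\vec b_2|\le C\lambda$ or $A$ is definite.
\end{itemize}
These conditions survive when $N$ is lowered, so we take $1<N\le2$. They include both the elliptic and
the ultrahyperbolic hypotheses of \cite{KPRV}. Our main result is Theorem \ref{main} in Section
\ref{sec4}, and Remark \ref{recover} deduces from it the statement given in \cite{KPRV}.

The obstacle to the energy method in (\ref{ivp}) is the derivative lost in the first order terms. By the
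work of S. Mizohata \cite{Mi} and W. Ichinose \cite{Ic}, some integrability of $\im\vec b_1$ along the
bicharacteristics is needed even for the linear equation. For $\cL=-\Delta$, small data were treated by
Kenig, Ponce and Vega \cite{KPV1} by means of the local smoothing effect. N. Hayashi and T. Ozawa
\cite{HO} reached large data for $n=1$ with an integrating factor. H. Chihara \cite{Ch} did so for all $n$,
by removing the term in $\nabla\bar u$ and then using a pseudo-differential weight like those of S. Doi
\cite{D1}, \cite{D2}. The removal of this term requires ellipticity. The non-elliptic problem was solved
in \cite{KPV2} for constant $A$ and in \cite{KPRV} for variable $A$. The integrating factor of \cite{KPRV}
is even in $\xi$, but its $\xi$-derivatives grow with $x$, as in the work of W. Craig, T. Kappeler and
W. Strauss \cite{CKS}. Much of \cite{KPRV} is devoted to a new calculus for such symbols and to the
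long time behavior of the flow.

The closest works to ours are those of I.-J. Jeong and S.-J. Oh \cite{JO} and of B. Pineau and
M. A. Taylor \cite{PT}. Jeong and Oh, studying the electron MHD equations, cut off the integrating factor
in space and made it monotone along the flow in the transition region, so that it became a classical
symbol. Pineau and Taylor extended this idea to ultrahyperbolic Schr\"odinger equations, and theirs is
the simplest approach known to us. They treat quasilinear equations at low regularity, as was done in
\cite{MMT} for definite $A$; we do not address that harder problem. In \cite{KPRV}, \cite{JO} and
\cite{PT} alike, the linear theory consists of two coupled estimates. An integrating factor bounds
$\sup_t\|u\|_{L^2}$ up to a small multiple of the local smoothing norm. A separate positive commutator
argument bounds the smoothing norm in terms of $\sup_t\|u\|_{L^2}$. The parameters are then adjusted so that
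the two estimates close.

We replace this scheme by one pointwise inequality. Take $P=0$, and let $\Psi_k$ be the operator with
real symbol $k\in S^0_{1,0}$. The sharp G\aa rding inequality for systems gives
$\frac{d}{dt}\re\langle\Psi_ku,u\rangle\le C\|u\|_{L^2}^2$ as soon as
\begin{equation}\label{key}
H_hk+2k\,\im\vec b_1\cdot\xi\ \ge\ |\vec b_2\cdot\xi|\,|k(x,\xi)-k(x,-\xi)|\qquad\mbox{for large }|\xi|.
\end{equation}
Our observation is that, for decaying $\vec b_2$, (\ref{key}) has a positive classical solution $k_0$, with no
error term. This solution is even in $\xi$ for $|x|\le R$. Its odd part is bounded by an explicit cutoff $F_R(x)$, so
the right side of (\ref{key}) is at most $CF_R\lambda|\xi|$, with $C$ independent of $R$. The left side
is at least $cR^{N-1}F_R\lambda|\xi|$, and it is enough to take $R$ large. Thus for smooth coefficients the $L^2$
estimate does not depend on the smoothing effect at all. Moreover, the solutions of (\ref{key}) form a
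convex cone. Adding to a multiple of $k_0$ the hyperbolic sine of an escape function makes the
inequality strict, and the same energy identity then yields the smoothing effect as well. The nonlinear
problem is reduced in this way to the ordinary energy method. About the flow we need only a convexity
inequality and a compactness argument.

Several ingredients are borrowed. The use of an even integrating factor comes from \cite{KPRV}. Its
truncation with a monotone correction, and the bound of an operator by the supremum of its symbol at
high frequencies, come from \cite{JO} and \cite{PT}. Escape functions and their exponentials are due to
Doi, and the function $g_R$ below is a multiplier of Morawetz type. The correction of order $-1$ used
for definite $A$ is a form of Chihara's diagonalization. Artificial viscosity was used for such
equations in \cite{KPV3} and \cite{KPRV2}. The only results we quote without proof are the classical
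pseudo-differential calculus, the sharp G\aa rding inequality, and the Gagliardo--Nirenberg and Moser
inequalities.

Section \ref{sec2} contains the construction of the symbol. The linear estimate is proved in Section
\ref{sec3}, and it is applied to (\ref{ivp}) in Section \ref{sec4}.

\section{THE BICHARACTERISTIC FLOW}\label{sec2}

In this section we solve (\ref{key}). All functions are real valued, and constants depend only on $A$
and $N$ unless we say otherwise. We write $\check f(x,\xi)=f(x,-\xi)$; the words even and odd
refer to the variable $\xi$.

\subsection{Escape to Infinity}

On $\Omega=\R^n\times(\R^n\setminus\{0\})$ we use the vector field
$$
V=\frac1{2|\xi|}H_h,
$$
which has the same orbits as $H_h$. Put $v=Vx=A(x)\xi/|\xi|$. By (H1),
\begin{equation}\label{speed}
\nu^{-1}\le|v|\le\nu,\qquad |V\xi|\le C\lambda|\xi|,\qquad |Vv|\le C\lambda .
\end{equation}
The first two bounds show that the flow $\Phi_\sigma=(X(\sigma),\Xi(\sigma))$ of $V$ is defined on $\Omega$ for all
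$\sigma\in\R$. It commutes with the dilations $\xi\mapsto\tau\xi$, $\tau>0$, and it is reversed by
$\xi\mapsto-\xi$. Let $\dot S^0$ be the Fr\'echet space of functions $f\in C^\infty(\Omega)$ for which every
$|\xi|^{|\alpha|}\p_\xi^\alpha\p_x^\gamma f$ is bounded.

Define $F\in C_b^\infty(\R)$ by $F(r)=0$ for $r\le1$ and $F(r)=\exp(-(r-1)^{1-N})$ for $r>1$. For $R\ge1$ let
$$
F_R(x)=F(|x|/R),\qquad g_R=F_R\,V|x|=F_R\,\frac{x\cdot v}{|x|}.
$$
Then $g_R\in\dot S^0$ is odd, and $|g_R|\le\nu F_R\le\nu$.

\begin{lemma}\label{convex}
There exist $R_0\ge1$ and $c,C>0$ such that for all $R\ge R_0$
\begin{equation}\label{g1}
Vg_R\ge c\,R^{N-1}F_R\,\lambda
\end{equation}
and
\begin{equation}\label{g2}
\lambda\,{\bf 1}_{\{|x|\ge2R\}}+R^{-1}{\bf 1}_{\{2R\le|x|\le4R\}}\le C\,Vg_R .
\end{equation}
\end{lemma}

\begin{pf}{Lemma \ref{convex}}
Both sides of (\ref{g1}) vanish for $|x|\le R$. If $r=|x|/R>1$, then
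$$
Vg_R=\frac{F'(r)}{R}\,(V|x|)^2+\frac{F(r)}{Rr}\left(|v|^2-(V|x|)^2\right)+F(r)\,\frac{x}{|x|}\cdot Vv .
$$
Each of $F'(r)$ and $F(r)/r$ is at least $(N-1)r^{-N}F(r)$. Hence, by (\ref{speed}),
$$
Vg_R\ge F_R\left((N-1)\nu^{-2}R^{N-1}|x|^{-N}-C\lambda\right),
$$
which gives (\ref{g1}) for large $R$. Since $F\ge e^{-1}$ on $[2,\infty)$, (\ref{g2}) follows from (\ref{g1}).
\end{pf}

\begin{lemma}\label{exit}
(i) For each $R\ge R_0$ there is $T_R$ such that, on every orbit, the set $\{\sigma:|X(\sigma)|\le R\}$ is an
interval of length at most $T_R$.

(ii) There is $C_0$ such that $\int_\R\lambda(X(\sigma))\,d\sigma\le C_0$ on every orbit.
\end{lemma}

\begin{pf}{Lemma \ref{exit}}
(i) The function $\psi(x)=\int_0^{|x|}F(r/R)\,dr$ is nonnegative, vanishes exactly for $|x|\le R$, and satisfies
$V^2\psi=Vg_R\ge0$. So $\psi(X(\sigma))$ is convex, and its zero set is an interval. If the lengths were
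unbounded, there would be points $(x_j,\xi_j)$ whose orbits stay in $|x|\le R$ for $|\sigma|\le j$. After a
dilation $|\xi_j|=1$. The whole orbit of a limit point then stays in $|x|\le R$, contrary to (H2).

(ii) By (\ref{g2}), $\lambda\le{\bf 1}_{\{|x|\le2R_0\}}+CVg_{R_0}$. So the integral is at most $T_{2R_0}+2C\nu$.
\end{pf}

\subsection{The Symbol}

Fix $\chi\in C_0^\infty(\R^n)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le2$ and $\chi=0$ for $|x|\ge4$. Put
$\chi_R(x)=\chi(x/R)$ and
$$
I_Rf=\frac{\chi_R}2\int_\R\mathrm{sgn}(\sigma)\,(\chi_Rf)\circ\Phi_{-\sigma}\,d\sigma .
$$

\begin{lemma}\label{solve}
For $R\ge R_0$, $I_R$ is a continuous linear map on $\dot S^0$ which takes odd functions to even ones and even
functions to odd ones. There is $C_1$, independent of $R$, such that $|f|\le\Lambda\lambda$ implies
$$
|I_Rf|\le C_0\Lambda,\qquad |VI_Rf-f|\le C_1\Lambda\,Vg_R .
$$
\end{lemma}

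\begin{pf}{Lemma \ref{solve}}
If $|x|<5R$, the integrand vanishes for $|\sigma|>T_{5R}$. So on $|\xi|=1$ only the restriction of the flow to a
compact set is involved, and the derivatives of $I_Rf$ there are bounded by seminorms of $f$. Since $I_R$
commutes with the dilations in $\xi$, it is continuous on $\dot S^0$. The statement on parity holds because
$\xi\mapsto-\xi$ reverses the flow.

Write $I_Rf=\chi_Rw$. Then $Vw=\chi_Rf$, and $|w|\le C_0\Lambda$ by Lemma \ref{exit} (ii). Therefore
$$
VI_Rf-f=(\chi_R^2-1)f+w\,V\chi_R ,
$$
and (\ref{g2}) bounds both terms.
\end{pf}

\begin{proposition}\label{symbol}
For every $\Lambda\ge1$ there is $\kappa=\kappa(A,N,\Lambda)$ with the following property. If $\beta\in\dot S^0$ is odd and
$|\beta|\le\Lambda\lambda$, then there is $k\in\dot S^0$ such that $1\le k\le\kappa$ and
\begin{equation}\label{D}
D(k):=Vk-\beta k-\Lambda\lambda\,|k-\check k|\ \ge\ \lambda .
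\end{equation}
If $\beta$ is a $C^1$ function of a parameter $t$ with values in $\dot S^0$, then so is $k$, and the seminorms of
$k$ and $\p_tk$ are bounded in terms of $\Lambda$ and those of $\beta$ and $\p_t\beta$.
\end{proposition}

\begin{pf}{Proposition \ref{symbol}}
Let
$$
k_0=e^{p},\qquad p=I_R\beta+(C_1\Lambda+1)g_R,\qquad \mu=C_0\Lambda+(C_1\Lambda+1)\nu .
$$
The number $\mu$ does not depend on $R$. By Lemma \ref{solve}, $|p|\le\mu$ and $Vp-\beta\ge Vg_R$. Since $I_R\beta$ is even,
$|p-\check p|\le2\mu F_R$. Thus (\ref{g1}) gives
$$
D(k_0)\ge\left(c\,e^{-\mu}R^{N-1}-2\Lambda\mu\,e^{\mu}\right)F_R\,\lambda .
$$
We fix $R=R(\Lambda)\ge R_0$ so large that $D(k_0)\ge0$.

Next, $q=I_{R_0}\lambda+C_1g_{R_0}\in\dot S^0$ is odd, and $Vq\ge\lambda$ by Lemma \ref{solve}. So $k_1=\sinh(4\Lambda q)$ is odd, and
$$
D(k_1)\ge4\Lambda\lambda\cosh(4\Lambda q)-3\Lambda\lambda\,|\sinh(4\Lambda q)|\ge\lambda .
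$$
Since $D$ is positively homogeneous and superadditive,
$$
k=e^{\mu}(1+\sup|k_1|)\,k_0+k_1
$$
satisfies (\ref{D}). Also $k\ge1$, and $k$ is bounded in terms of $\Lambda$. The last assertion holds because $k$ depends on
$\beta$ only through $I_R\beta$.
\end{pf}

\section{LINEAR EQUATIONS}\label{sec3}

We now turn (\ref{D}) into an energy estimate. Let $J=(1-\Delta)^{1/2}$ and
$$
(u,w)=\re\int u\,\bar w\,dx,\qquad \|u\|=\|u\|_{L^2},\qquad \|u\|_s=\|J^su\|,\qquad
\|u\|_*=\|\lambda^{1/2}J^{1/2}u\| .
$$

\subsection{Pseudo-differential Operators}

Let $S^m=S^m_{1,0}$ be the class of symbols with $|\p_\xi^\alpha\p_x^\gamma p|\le C_{\alpha\gamma}\jxi^{m-|\alpha|}$, and let
$\Psi_p=p(x,-i\nabla)$. We say that $\Psi_p$ has order $m$. We use the following facts, in which all bounds depend
on finitely many seminorms of the symbols; see \cite[Section 18.1]{Ho} or \cite{Ku}, and \cite{LN} for (c).

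\begin{itemize}
\item[(a)] An operator of order $m$ is bounded from $H^{s+m}$ to $H^s$.
\item[(b)] Let $p\in S^m$ and $q\in S^{m'}$. Then $\Psi_p\Psi_q-\Psi_{pq}$ has order $m+m'-1$, and
$i[\Psi_p,\Psi_q]-\Psi_{\{p,q\}}$ has order $m+m'-2$, where $\{p,q\}=\nabla_\xi p\cdot\nabla_xq-\nabla_xp\cdot\nabla_\xi q$.
The adjoint $\Psi_p^*$ and the transpose $\Psi_p^t$ differ from $\Psi_{\bar p}$ and $\Psi_{\check p}$, respectively, by
operators of order $m-1$.
\item[(c)] (Sharp G\aa rding inequality.) If $p\in S^m$ takes values in the Hermitian matrices and $p\ge0$ for
$|\xi|\ge2$, then $(\Psi_pw,w)\ge-C\|w\|^2_{(m-1)/2}$.
\end{itemize}

\begin{lemma}\label{garding}
Let $r_1,r_2\in S^1$, with $r_1$ real, $r_2$ even, and $|r_2|\le r_1$ for $|\xi|\ge2$. Then
$$
(\Psi_{r_2}\bar u,u)\le(\Psi_{r_1}u,u)+C\|u\|^2 .
$$
\end{lemma}

\begin{pf}{Lemma \ref{garding}}
Since $r_2$ is even, also $|r_2|\le\check r_1$ for $|\xi|\ge2$. So (c) applies to
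$$
p=\begin{pmatrix}r_1&-r_2\\-\bar r_2&\check r_1\end{pmatrix},\qquad w=\begin{pmatrix}u\\ \bar u\end{pmatrix}.
$$
The complex conjugate of $\Psi_qu$ is $\Psi_{\overline{\check q}}\,\bar u$ for any symbol $q$. Hence
$(\Psi_pw,w)=2(\Psi_{r_1}u,u)-2(\Psi_{r_2}\bar u,u)$.
\end{pf}

\subsection{The Energy Estimate}

\begin{definition}\label{adm}
(i) An operator
$$
\cA u=i\cL u+\Psi_bu+\vec b_2\cdot\nabla\bar u+\Psi_{c_1}u+\Psi_{c_2}\bar u
$$
is admissible if $c_1,c_2\in S^0$, $\vec b_2\in C_b^\infty$ is as in (H3), $b\in S^1$, and $\re b$ is odd with
$|\re b|\le C\lambda\jxi$.

(ii) A pair of vector fields $d=(\vec d_1,\vec d_2)\in C^1([0,T]:C_b(\R^n))$, of class $C^2$ in $x$, has size $M$ if
$$
|\p_x^\alpha d|\le M\lambda\quad(|\alpha|\le2),\qquad|\p_td|\le M .
$$
We write $\cB_du=\vec d_1\cdot\nabla u+\vec d_2\cdot\nabla\bar u$.
\end{definition}

The linear part of (\ref{ivp}) is admissible, with $b=i\vec b_1\cdot\xi$. The fields $d$ will come from the
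nonlinearity, which is why we control only a few of their derivatives.

\begin{lemma}\label{conj}
If $\cA$ is admissible, so is $\cA_s=J^s\cA J^{-s}$ for every $s\in\R$.
\end{lemma}

\begin{pf}{Lemma \ref{conj}}
By (b), the only change, apart from operators of order zero, is that $s\jxi^{-2}\xi\cdot\nabla_xh$ is added to $b$.
This symbol is real and odd, and it is $O(\lambda\jxi)$ by (H1).
\end{pf}

\begin{theorem}\label{energy}
Let $\cA$ be admissible and $M\ge1$. There is $C=C(\cA,N,M)$ such that the following holds. Let
$0<T\le1$ and $0\le\epsilon\le1$, let $d$ have size $M$, and let $u\in C([0,T]:H^4)\cap C^1([0,T]:L^2)$ satisfy
$$
\p_tu=(\cA+\cB_d-\epsilon\Delta^2)u+f_0+f_1+f_2,\qquad\|f_0(t)\|\le M\|u(t)\| .
$$
Then
\begin{equation}\label{est}
\sup_{[0,T]}\|u\|^2+\int_0^T\|u\|_*^2\,dt\le
C\|u(0)\|^2+C\Big(\int_0^T\|f_1\|\,dt\Big)^2+C\int_0^T\|\lambda^{-1/2}J^{-1/2}f_2\|^2dt .
\end{equation}
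\end{theorem}

\begin{pf}{Theorem \ref{energy}}
\underline{Step 1}: the multiplier. Let $d^\delta$ be a standard mollification of $d$ in $x$ at a scale
$\delta\le1$, to be chosen in Step 3. Then
\begin{equation}\label{moll}
|d^\delta|\le C_nM\lambda,\qquad\|\lambda^{-1}(d-d^\delta)\|_{C^1}\le C_nM\delta,
\end{equation}
where $C_n$ denotes constants depending only on $n$. Also $d^\delta$ and $\p_td^\delta$ are bounded in $C_b^\infty$ in terms
of $M$ and $\delta$. The first order coefficients of $\cA+\cB_{d^\delta}$ are
$$
b'=b+i\vec d_1^{\,\delta}\cdot\xi,\qquad\vec b_2'=\vec b_2+\vec d_2^{\,\delta}.
$$
Fix an even smooth $\theta(\xi)\in[0,1]$, equal to $0$ for $|\xi|\le1$ and to $1$ for $|\xi|\ge2$, and let
$\beta=\theta\,\re b'/|\xi|$. By (\ref{moll}) there is $\Lambda\ge1$, independent of $\delta$, such that $|\beta|\le\Lambda\lambda$ and, if $A$ is
indefinite, $|\vec b_2'|\le\Lambda\lambda$. Take $k=k(t)$ from Proposition \ref{symbol} and replace it by
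$\theta k+1-\theta\in S^0$. Then $1\le k\le\kappa$, with $\kappa$ independent of $\delta$, and (\ref{D}) holds for $|\xi|\ge2$.
The constants $C$ below may depend on $\delta$.

Define the even symbols $r_0\in S^1$ and $\ell\in S^{-1}$ by
$$
r_0=i(k-\check k)\,\vec b_2'\cdot\xi,\qquad
\ell=\left\{\begin{array}{ll}\theta r_0/(2ih)&\mbox{if $A$ is definite,}\\0&\mbox{otherwise,}\end{array}\right.
$$
and set
$$
\cK u=Ku+G\bar u,\qquad K=\tfrac12(\Psi_k+\Psi_k^*)+\gamma J^{-1},\qquad G=\tfrac12(\Psi_\ell+\Psi_\ell^t).
$$
The real-linear operator $\cK$ is symmetric for $(\cdot,\cdot)$. By (c) applied to $k-1$, and (a) applied to $G$, we
can fix the constant $\gamma$ so that
\begin{equation}\label{coer}
\|u\|^2\le E(u):=(\cK u,u)\le C\|u\|^2 .
\end{equation}

\underline{Step 2}: the main terms. Let $\equiv$ denote equality up to $O(\|u\|^2)$. From (a) and (b),
\begin{align*}
2(i\cL u,Ku)&=(i[K,\cL]u,u)\equiv-(\Psi_{H_hk}u,u),\\
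2(\Psi_{b'}u,Ku)&\equiv(\Psi_{2k\re b'}u,u),\\
2(\vec b_2'\cdot\nabla\bar u,Ku)&\equiv2(\Psi_{ik\vec b_2'\cdot\xi}\,\bar u,u)\equiv(\Psi_{r_0}\bar u,u),\\
2(i\cL u,G\bar u)&=(-2i\cL G\bar u,u)\equiv(\Psi_{-2ih\ell}\,\bar u,u).
\end{align*}
In the third line we used that $(\Psi\bar u,u)=(\Psi^t\bar u,u)$ for any $\Psi$. The remaining terms are $O(\|u\|^2)$, so
$$
2((\cA+\cB_{d^\delta})u,\cK u)\equiv-(\Psi_{r_1}u,u)+(\Psi_{r_2}\bar u,u),
$$
with $r_1=H_hk-2k\re b'$ and $r_2=r_0-2ih\ell$. Let $|\xi|\ge2$. If $A$ is definite, $r_2=0$; otherwise
$|r_2|\le\Lambda\lambda|\xi||k-\check k|$. In both cases (\ref{D}) gives
$$
r_1=2|\xi|(Vk-\beta k)\ge|r_2|+\lambda\jxi .
$$
We apply Lemma \ref{garding} to $r_1-\lambda\jxi$ and $r_2$. Since $(\lambda Ju,u)\equiv\|u\|_*^2$, the result is
\begin{equation}\label{mainterm}
2((\cA+\cB_{d^\delta})u,\cK u)\le-\|u\|_*^2+C\|u\|^2 .
\end{equation}

\underline{Step 3}: the other terms. Applying (c) to $\kappa^2-k^2$ we get $\|Kw\|\le\kappa\|w\|+C\|w\|_{-1/2}$. Take
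$w=\lambda^{1/2}J^{1/2}u$ and commute, noting that $\lambda^{1/2}\in S^0$. This gives
\begin{equation}\label{Kstar}
\|\cK u\|_*\le\kappa\|u\|_*+C\|u\| .
\end{equation}
Likewise $\|\lambda^{1/2}w\|_{1/2}\le\|w\|_*+C\|w\|$ and $\|\lambda^{1/2}\nabla w\|_{-1/2}\le\|w\|_*+C\|w\|$ for all $w$. By interpolation
between $L^2$ and $H^1$, multiplication by a function is bounded on $H^{1/2}$ in terms of its $C^1$ norm. Hence
\begin{align*}
2|(\cB_{d-d^\delta}u,\cK u)|&\le C_n\|\lambda^{-1}(d-d^\delta)\|_{C^1}\|\lambda^{1/2}\nabla u\|_{-1/2}\|\lambda^{1/2}\cK u\|_{1/2}\\
&\le C_nM\delta\,(\|u\|_*+C\|u\|)(\kappa\|u\|_*+C\|u\|).
\end{align*}
We fix $\delta$ so that $C_nM\kappa\delta\le1/4$. The last expression is then at most $\frac12\|u\|_*^2+C\|u\|^2$.

For the viscosity term, (\ref{coer}) and $\|u\|_1^2\le\|u\|^2+\|u\|\|\Delta u\|$ give
$$
(\Delta^2u,\cK u)=E(\Delta u)+(\Delta u,[\Delta,\cK]u)\ge\|\Delta u\|^2-C\|\Delta u\|\|u\|_1\ge-C\|u\|^2 .
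$$
Finally, $\p_t\cK$ is bounded on $L^2$, and $|(f_2,\cK u)|\le\|\lambda^{-1/2}J^{-1/2}f_2\|\,\|\cK u\|_*$. We insert these bounds,
(\ref{mainterm}) and (\ref{Kstar}) in $\frac{d}{dt}E(u)=((\p_t\cK)u,u)+2(\p_tu,\cK u)$, and obtain
$$
\frac{d}{dt}E(u)+\frac14\|u\|_*^2\le CE(u)+C\|f_1\|\|u\|+C\|\lambda^{-1/2}J^{-1/2}f_2\|^2 .
$$
Gronwall's inequality and (\ref{coer}) yield (\ref{est}).
\end{pf}

\subsection{Linear Well-posedness}

Solutions will be constructed by parabolic regularization. Let $H^\infty=\bigcap_sH^s$.

\begin{lemma}\label{parabolic}
Let $\epsilon>0$, $u_0\in H^\infty$ and $f\in C([0,1]:H^\infty)$. Suppose that ${\mathcal F}:H^s\to H^{s-2}$ is Lipschitz on bounded
sets for every $s\ge s_0$. Then
$$
\p_tu=-\epsilon\Delta^2u+{\mathcal F}(u)+f,\qquad u(0)=u_0,
$$
has a solution $u\in C^1(I:H^\infty)$, where either $I=[0,1]$, or $I=[0,T_\epsilon)$ with $T_\epsilon\le1$ and
$\|u(t)\|_{s_0}$ is unbounded on $I$.
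\end{lemma}

\begin{pf}{Lemma \ref{parabolic}}
For $j=0,1$ and $0<t\le1$ we have $\|e^{-\epsilon t\Delta^2}w\|_{s+j}\le C_\epsilon t^{-(2+j)/4}\|w\|_{s-2}$. By the case $j=0$, Duhamel's
formula defines a contraction on a ball of $C([0,\tau]:H^{s_0})$, where $\tau>0$ depends on the data only through an upper
bound for $\|u_0\|_{s_0}$. This gives a maximal solution and the stated alternative. The case $j=1$ shows that
a solution in $C(I:H^s)$ lies in $C(I:H^{s+1})$.
\end{pf}

The next corollary is not needed for the nonlinear problem. We record it because it contains the main linear
result of \cite{KPRV}, Theorem 5.1.2 there, now for every decay rate $N>1$.

\begin{corollary}\label{linear}
Let $\cA$ be admissible, $s\in\R$, $u_0\in H^s$, $f_1\in L^1([0,1]:H^s)$ and $\lambda^{-1/2}J^{s-1/2}f_2\in L^2(\R^n\times[0,1])$. Then
$\p_tu=\cA u+f_1+f_2$, $u(0)=u_0$, has a unique solution $u\in C([0,1]:H^s)$, and (\ref{est}) holds for $J^su$,
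$J^sf_1$, $J^sf_2$.
\end{corollary}

\begin{pf}{Corollary \ref{linear}}
Suppose first that $u_0,f_1,f_2$ are Schwartz functions, and add $-\epsilon\Delta^2u$ to the right side. By Lemma \ref{conj} and Theorem
\ref{energy}, the solutions $u^\epsilon$ of Lemma \ref{parabolic} are bounded in every Sobolev space uniformly in
$\epsilon$, and so exist on $[0,1]$. Theorem \ref{energy} also gives $u^\epsilon-u^{\epsilon'}=O(|\epsilon-\epsilon'|)$ in each of these
spaces, so they converge to a solution. General data follow by density and (\ref{est}). For uniqueness, apply
Theorem \ref{energy} to $J^{s-4}w$, where $w$ is the difference of two solutions.
\end{pf}

\section{NONLINEAR EQUATIONS}\label{sec4}

It remains to run the energy method. Let $\cA$ be the linear part of (\ref{ivp}), let
$U=(u,\bar u,\nabla u,\nabla\bar u)$, and for $0\le\epsilon\le1$ consider
\begin{equation}\label{reg}
\p_tu=-\epsilon\Delta^2u+\cA u+P(U).
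\end{equation}
From now on constants may depend on the coefficients and on $P$, but never on $\epsilon$ or on $T\le1$.

Let $s_0$ be the even number among $n+11$ and $n+12$. By a solution on $[0,T]$ we mean one in
$C([0,T]:L^2)\cap L^\infty([0,T]:H^{s_0})$. By interpolation and (\ref{reg}), it belongs to
$C([0,T]:H^{s_0-1})\cap C^1([0,T]:H^{s_0-5})$. In particular $U\in C^1([0,T]:C_b)$.

\subsection{Weights and A Priori Estimates}

We have $\vartheta=(5+n/2)/s_0<1/2$. Lowering $N>1$ if necessary, we may assume that
$\eta=1-\vartheta-N/2$ is positive. On a unit cube $Q$ the Gagliardo--Nirenberg inequalities give
\begin{align}
\|u\|_{W^{5,\infty}(Q)}&\le C\|u\|_{L^2(Q)}^{1-\vartheta}\|u\|_{H^{s_0}(Q)}^{\vartheta},\label{gn1}\\
\|\nabla u\|_{L^2(Q)}&\le C_m\left(\rho\|u\|_{L^2(Q)}+\rho^{1-m}\|u\|_{H^m(Q)}\right),\qquad\rho>0,\ \ m=1,2,\dots\label{gn2}
\end{align}
Define
$$
\cN(u)=\|u\|_{s_0}+\|\jx^2u\|,\qquad Z(u)=\max_{|\alpha|\le5}\|\lambda^{-1}\p_x^\alpha u\|_{L^\infty}.
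$$
For $x\in Q$ we have $\jx^N\|u\|_{L^2(Q)}^{N/2}\le C\|\jx^2u\|^{N/2}$. So (\ref{gn1}) implies
\begin{equation}\label{Z}
Z(u)\le C_2\|u\|^{\eta}\,\cN(u)^{1-\eta}\le C_2\,\cN(u).
\end{equation}

The propagation of weights is elementary, since we can afford to lose derivatives in it.

\begin{lemma}\label{weights}
Let $u$ solve (\ref{reg}) on $[0,T]$, with $\|u(t)\|_{s_0}\le B$. For every integer $m\ge1$,
$$
\sup_{[0,T]}\|\jx^mu\|\le C(m,B)\Big(\|\jx^mu(0)\|+\sup_{[0,T]}\|u\|_m\Big).
$$
\end{lemma}

\begin{pf}{Lemma \ref{weights}}
Let $\phi=\jx/\langle\tau x\rangle$, $0<\tau\le1$. This function is bounded, $1\le\phi\le\jx$, and its derivatives of each positive
order are bounded uniformly in $\tau$. Put $w=\phi^mu$. We estimate the terms of
$\frac12\frac{d}{dt}\|w\|^2=(\p_tu,\phi^{2m}u)$ uniformly in $\tau$.

The operator $\phi^m\Delta^2\phi^{-m}-\Delta^2$ has order three and coefficients bounded in $C_b^\infty$. So
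$$
(\Delta^2u,\phi^{2m}u)\ge\|\Delta w\|^2-C\|w\|_2\|w\|_1\ge-C\|w\|^2 .
$$
The terms with $\re\vec b_1$ and $\vec b_2$ involve only $\nabla|u|^2$ and $\nabla\bar u^2$. After an integration by parts they are
$O(\|w\|^2)$, as are the terms with $c_1$ and $c_2$. Since $|\im\vec b_1|\le C/\phi$, and
$$
(i\cL u,\phi^{2m}u)=\re\,i\int(A\nabla u\cdot\nabla\phi^{2m})\,\bar u\,dx,
$$
the terms with $\im\vec b_1$ and $\cL$ are at most $C\|\phi^{m-1}\nabla u\|\|w\|$. Now $\phi$ is comparable to a constant on
each unit cube. Taking this constant for $\rho$ in (\ref{gn2}) and summing over the cubes, we get
$\|\phi^{m-1}\nabla u\|\le C(\|w\|+\|u\|_m)$. Lastly, (\ref{gn1}) and $\vartheta<1/2$ give
$$
\|P(U)\|_{L^2(Q)}\le C(B)\|u\|^2_{W^{1,\infty}(Q)}\le C(B)\|u\|_{L^2(Q)},
$$
so that $\|\phi^mP(U)\|\le C(B)\|w\|$.

Altogether $\frac{d}{dt}\|w\|^2\le C(\|w\|^2+\|u\|_m^2)$. Apply Gronwall's inequality and let $\tau\to0$.
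\end{pf}

Let $d(U)=(\vec d_1,\vec d_2)$ consist of the partial derivatives of $P$ with respect to $\nabla u$ and $\nabla\bar u$. It is a
polynomial in $U$ without constant term. If $u$ solves (\ref{reg}) and $Z(u(t))\le B$, then
\begin{equation}\label{size}
|\p_x^\alpha U|\le CB\lambda\quad(|\alpha|\le2),\qquad|\p_tU|\le C(B),
\end{equation}
because (\ref{reg}) expresses $\p_tU$ through derivatives of $u$ of order at most five. Hence $d(U)$ has size $C(B)$.

\begin{lemma}\label{tame}
Let $u\in C^1([0,T]:H^\infty)$ solve (\ref{reg}), with $Z(u(t))\le B$. For every even $s\ge2$,
$$
\sup_{[0,T]}\|u\|_s^2+\int_0^T\|J^su\|_*^2\,dt\le C(s,B)\|u(0)\|_s^2 .
$$
\end{lemma}

\begin{pf}{Lemma \ref{tame}}
We use Moser's inequalities \cite[Chapter 13, Section 3]{Ta},
\begin{align*}
\|P'(U)\|_{s-1}&\le C(\|U\|_{L^\infty})\|U\|_{s-1},\\
\|\p_x^\alpha(fg)-f\p_x^\alpha g\|&\le C\left(\|\nabla f\|_{L^\infty}\|g\|_{s-2}+\|f\|_{s-1}\|g\|_{L^\infty}\right),\qquad|\alpha|\le s-1 .
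\end{align*}
Take $f=P'(U)$ and $g=\p_{x_j}U$, so that $fg=\p_{x_j}P(U)$. Since $J^s$ is a differential operator of order $s$, we obtain
$\|J^sP(U)-P'(U)J^sU\|\le C(s,B)\|u\|_s$. Thus $w=J^su$ satisfies
$$
\p_tw=(\cA_s+\cB_{d(U)}-\epsilon\Delta^2)w+f_0,\qquad\|f_0\|\le C(s,B)\|w\|,
$$
and Theorem \ref{energy} applies by Lemma \ref{conj}.
\end{pf}

\begin{lemma}\label{diff}
Let $u$ and $\tilde u$ solve (\ref{reg}) on $[0,T]$ with parameters $\epsilon$ and $\tilde\epsilon$, and suppose that $\cN(u(t))\le B$ and
$\cN(\tilde u(t))\le B$. Then
$$
\sup_{[0,T]}\|u-\tilde u\|\le C(B)\left(\|u(0)-\tilde u(0)\|+|\epsilon-\tilde\epsilon|\right).
$$
\end{lemma}

\begin{pf}{Lemma \ref{diff}}
By (\ref{Z}) and (\ref{size}), $d=\int_0^1d(\tau U+(1-\tau)\tilde U)\,d\tau$ has size $C(B)$. The difference $w=u-\tilde u$ satisfies
$$
\p_tw=(\cA+\cB_d-\epsilon\Delta^2)w+f_0+(\tilde\epsilon-\epsilon)\Delta^2\tilde u,\qquad|f_0|\le C(B)|w| .
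$$
Apply Theorem \ref{energy}.
\end{pf}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Assume (H1)--(H3), and let $s_0$ be the even number among $n+11$ and $n+12$. For every $\varrho>0$ there is
$T=T(\varrho)\in(0,1]$ such that the following holds whenever
$$
\cN(u_0)=\|u_0\|_{H^{s_0}}+\|\jx^2u_0\|_{L^2}<\varrho .
$$

(i) The IVP (\ref{ivp}) has a unique solution in $C([0,T]:L^2)\cap L^\infty([0,T]:H^{s_0})$.

(ii) For every even $s\ge s_0$ and every integer $m$ with $2\le m\le s$,
\begin{equation}\label{bounds}
\sup_{[0,T]}\left(\|u\|_s+\|\jx^mu\|\right)+\Big(\int_0^T\|J^su\|_*^2\,dt\Big)^{1/2}
\le C(s,\varrho)\left(\|u_0\|_s+\|\jx^mu_0\|\right).
\end{equation}

(iii) If $u_0\in\cS(\R^n)$, then $u\in C^\infty([0,T]:\cS)$. The map $u_0\mapsto u$ is continuous from the open set
$\{u_0\in\cS:\cN(u_0)<\varrho\}$ into $C^\infty([0,T]:\cS)$.
\end{theorem}

\begin{remark}\label{recover}
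{\rm Theorem 6.2.2 of \cite{KPRV} follows. The sign of $\cL$ is immaterial, since (H1)--(H3) are invariant under
$A\mapsto-A$. In that theorem $u_0\in\cS$, an exponent $N'>1$ is given (it is called $N$ there), and $s\ge n+4N'+13$.
Thus $s>s_0$. Since $J^{3/2-s}$ is a convolution with an integrable, exponentially decaying kernel,
$$
\cN(u_0)\le C\left(\|u_0\|_{H^s}+\|\jx^{2N'}J^{s-3/2}u_0\|_{L^2}\right).
$$
So $T$ can be chosen to depend only on these two norms, as required. The space $C^\infty([0,T]:\cS)$ embeds
continuously in $C^\infty([0,T]:H^s\cap L^2(\jx^{N'}dx))$ and in the space $X^s_T$ of \cite{KPRV}, whose norms involve only
polynomial weights and finitely many derivatives in $x$ and $t$. Hence (iii) gives the asserted existence and continuous
dependence, while (i) gives uniqueness in a larger class.

Remark 6.2.3 of \cite{KPRV} is covered too. If we only have $\jx^{2N'}J^{s_1}u_0\in L^2$ for some even $s_1>s$, we use
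(\ref{bounds}) with $s_1$ and $m=\lfloor2N'\rfloor$. Interpolation with $C([0,T]:L^2)$ then shows that
$u\in C([0,T]:H^s\cap L^2(\jx^{N'}dx))$.}
\end{remark}

\begin{pf}{Theorem \ref{main}}
\underline{Step 1}: a uniform time of existence. Let $u_0\in\cS$ with $\cN(u_0)<\varrho$, and let $0<\epsilon\le1$. Since $H^{s-1}$ is an
algebra for $s\ge s_0$, Lemma \ref{parabolic} provides a solution $u^\epsilon$ of (\ref{reg}) with data $u_0$ on an interval
$I$. By Lemma \ref{weights}, $\cN(u^\epsilon(t))$ is locally bounded on $I$. So $Z(u^\epsilon(t))$ is continuous by (\ref{Z}), and
$Z(u_0)\le C_2\varrho$.

Suppose that $Z(u^\epsilon)\le C_2\varrho+1$ on $[0,t]\subset I$. Lemma \ref{tame} with $s=s_0$, followed by Lemma \ref{weights}
with $m=2$, shows that $\cN(u^\epsilon)\le C(\varrho)$ on $[0,t]$. The equation then gives $\|u^\epsilon(t)-u_0\|\le C(\varrho)t$, and (\ref{Z})
gives
$$
Z(u^\epsilon(t)-u_0)\le C_3(\varrho)\,t^\eta .
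$$
Choose $T\le1$ with $C_3(\varrho)T^\eta\le1/2$. By continuity, $Z(u^\epsilon)\le C_2\varrho+1$ on all of $I\cap[0,T]$. Then $\|u^\epsilon\|_{s_0}$
is bounded there, and therefore $[0,T]\subset I$. Lemmas \ref{tame} and \ref{weights} now yield (\ref{bounds}) for $u^\epsilon$,
uniformly in $\epsilon$.

\underline{Step 2}: existence and uniqueness. Given $u_0$ with $\cN(u_0)<\varrho$, cut it off and mollify it. This produces
$u_{0,j}\in\cS$, with $\cN(u_{0,j})<\varrho$, converging to $u_0$ in each of the norms $\|\cdot\|_s+\|\jx^m\cdot\|$ which is finite for $u_0$.
Let $u_j$ be the solution of Step 1 with data $u_{0,j}$ and $\epsilon=1/j$. By Lemma \ref{diff}, $u_j$ converges in
$C([0,T]:L^2)$, hence in $C([0,T]:H^{s_0-1})$. The limit $u$ solves (\ref{ivp}), and it satisfies (\ref{bounds}) by lower
semicontinuity of the norms.

Any other solution $\tilde u$ with the same data has $\cN(\tilde u(t))$ bounded, by Lemma \ref{weights}. So $\tilde u=u$ by Lemma
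\ref{diff}. This proves (i) and (ii).

\underline{Step 3}: Schwartz data. The norms $\|w\|_s+\|\jx^sw\|$, $s$ even, define the topology of $\cS$. By the Cauchy--Schwarz
inequality,
$$
\|w\|_s^2+\|\jx^sw\|^2\le\|w\|\left(\|w\|_{2s}+\|\jx^{2s}w\|\right).
$$
So on bounded subsets of $\cS$, convergence in $L^2$ implies convergence in $\cS$. With (\ref{bounds}) this shows that
$u\in C([0,T]:\cS)$ for $u_0\in\cS$. If data converge in $\cS$ within the set $\{\cN<\varrho\}$, the solutions are bounded in
$C([0,T]:\cS)$ by (\ref{bounds}), and they converge in $C([0,T]:L^2)$ by Lemma \ref{diff}. Hence they converge in
$C([0,T]:\cS)$. Finally, the right side of (\ref{ivp}) is a continuous polynomial map of $\cS$ into itself. By induction
each $\p_t^ju(t)$ exists in $\cS$ and is a continuous function of $u(t)\in\cS$. This proves (iii).
\end{pf}

\end{document}
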